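\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Reeb orbits of all periods after a bypass or handle attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Vaugon described the Reeb orbits created by a bypass attachment on a contact $3$-manifold, up to a prescribed period, as cyclic words in the Reeb chords of the attaching arc. We remove the bound on the period when the chords are uniformly transverse, and we extend the description to contact $(n+1)$-handles in every dimension $2n+1$. The original contact form is not perturbed and the new periodic orbits are hyperbolic. In dimension three, every connected contact manifold with convex boundary has a contact form for which generic attaching arcs satisfy our hypothesis. Some hypothesis is needed: for locally generic contact forms, no bypass attachment gives the description for all periods.
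\end{abstract}
\maketitle

\section{Introduction}

We determine the Reeb orbits created when a bypass is attached to a contact manifold with convex boundary, with no restriction on their period or on the dimension. The answer is a symbolic coding by Reeb chords. It requires a uniform transversality hypothesis, which can always be arranged in dimension three but cannot simply be dropped.

Bypasses were introduced by Honda \cite{Ho} as the elementary changes of a convex surface. Their effect on Reeb dynamics was found by Vaugon \cite[Theorem 2.1]{Va}. Fix $K>0$ and assume that the chords of the attaching arc shorter than $K$ are transverse. She attaches a bypass, perturbing the contact form slightly, so that the new periodic orbits of period less than $K$ correspond to the cyclic words of chords of total length less than $K$. The bypass depends on $K$. The same restriction appears for Legendrian surgery in the work of Bourgeois, Ekholm and Eliashberg \cite{BEE,Ek}. Avdek \cite{Av} obtains all periods for surgeries on Legendrian links in the standard $\R^3$, where there are finitely many chords and no trapped orbits. In general there are infinitely many chords, and they may degenerate as their length grows.

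In dimension $2n+1$, Honda and Huang \cite{HH} define a bypass as a contact $n$-handle followed by a contact $(n+1)$-handle. The first is a thickened Weinstein handle \cite{Sa} and traps no orbit, so the dynamics comes from the second. We know of no earlier description of it for $n>1$.

Our handle is cut out of a quadric on which the Reeb flow is linear. This replaces the convexification procedure of \cite{CGHH} used in \cite{Va}. The coding then follows from a contraction argument, as in the anti-integrable limit of Aubry and Abramovici \cite{AA}. The use of handles to produce hyperbolic dynamics follows Smale's idea for diffeomorphisms \cite{Sm}, and the counterexample rests on Newhouse's persistent tangencies \cite{Ne}.

\subsection*{Outline}
Section~\ref{s:main} states the results and Section~\ref{s:contact} collects the contact geometry we need. Section~\ref{s:hyp} applies the main theorem to hyperbolic trapped sets, and Section~\ref{s:counter} gives the counterexample. Section~\ref{s:proof} deduces the main theorem from the properties of a handle, which is built in Section~\ref{s:handle}. Section~\ref{s:cz} computes Conley--Zehnder indices.

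\section{Main results}\label{s:main}

\subsection{Bypasses and handles}
Let $(M,\xi=\ker\alpha)$ be a compact contact manifold of dimension $2n+1$ with boundary $S$, Reeb field $R$ and Reeb flow $\phi^t$. Write $M=\{f\le0\}$ in a slightly larger manifold, and divide $S$ into $S_\pm=\{\pm Rf>0\}$ and $\Gamma=\{Rf=0\}$. We call $\alpha$ \emph{adapted} if
\begin{itemize}
\item[(A1)] $R^2f>0$ along $\Gamma$;
\item[(A2)] on a hypersurface $W\supset\Gamma$ transverse to $R$, the Liouville field of $\alpha|_W$ points out of $M$ along $\Gamma$.
\end{itemize}
Then $S$ is convex with dividing set $\Gamma$ (Lemma~\ref{l:convex}). A \emph{passage} is a Reeb trajectory in $M$ from $S_-$ to $S_+$. We denote its length by $T$, and by $\psi$ the partial map sending its initial point to its final point. The \emph{trapped set} $\Omega(M)$ is the union of the orbits that stay in $M$ for all time.

A \emph{Legendrian attaching link} $\Lambda\subset S$ is a finite disjoint union of Legendrian spheres $S^n$, each meeting $\Gamma$ transversally along its equator. For $n=1$ we also consider Legendrian \emph{attaching arcs} $\gamma_0\subset S$, which meet $\Gamma$ at their ends and at one interior point. In both cases $D_\pm$ denotes the part lying in $S_\pm\cup\Gamma$.

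A \emph{chord} is a passage from $D_-$ to $D_+$. It is \emph{transverse} if $d\psi(TD_-)$ is transverse to $TD_+$. A \emph{word} is a sequence of chords, each ending on the component where the next one starts. For a cyclic word $\mathbf a=a_1\dots a_k$ we put $l(\mathbf a)=\sum T(a_j)$. A passage is \emph{$\epsilon$-close} to a chord if the two are joined by a path of passages whose endpoints and lengths stay within $\epsilon$ of those of the chord.

\subsection{Main theorem}
We use the following conditions, where $K$ is finite in the first.
\begin{itemize}
\item[(T$_K$)] All chords shorter than $K$ are transverse, and none has length $K$.
\item[(T$_\infty$)] All chords are transverse, and there is no degenerate chord at infinity.
\end{itemize}
A \emph{degenerate chord at infinity} is a sequence of passages with lengths tending to infinity, with vectors $\zeta_k$ tangent to $S$ at their initial points, such that $(\zeta_k,d\psi\,\zeta_k)$ converges to a non-zero vector tangent to $D_-\times D_+$.

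\begin{theorem}\label{t:main}
Let $\alpha$ be adapted, let $\Lambda$ be a Legendrian attaching link satisfying \emph{(T$_K$)} for some $K\in(0,\infty]$, and let $\epsilon>0$. There is a contact manifold $(M',\alpha')$, obtained from $M$ by attaching contact $(n+1)$-handles along $\Lambda$, with the following properties.
\begin{enumerate}
\item The form $\alpha'$ is adapted and equals $\alpha$ on $M$.
\item Consider the orbits in $\Omega(M')$ that leave $M$ at arbitrarily large positive and negative times and whose passages through $M$ are all shorter than $K$. They correspond bijectively to the bi-infinite words in the chords shorter than $K$, up to shift. Each passage is $\epsilon$-close to the corresponding letter, and consecutive passages are separated by a time less than $\epsilon$.
\item The periodic ones, counted with their multiples, correspond to the cyclic words. The orbit $\gamma_{\mathbf a}$ of a word with $k$ letters is hyperbolic, and its period differs from $l(\mathbf a)$ by at most $2k\epsilon$.
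\end{enumerate}
If $n=1$, the same holds for a bypass attachment along an attaching arc.
\end{theorem}

For $K=\infty$, the periodic orbits of $M'$ are therefore exactly those of $M$ and the $\gamma_{\mathbf a}$. For finite $K$ the bound applies only to the letters, so one attachment accounts for words of every length. Taking $n=1$ and keeping the words with $l(\mathbf a)<K$ recovers Vaugon's theorem (see Remark~\ref{r:C1}).

\subsection{Hyperbolic trapped sets}
Suppose that $\Omega(M)$ is a hyperbolic set, possibly empty. At a point that stays in $M$ for all positive time, let $E^s\subset\xi$ be the Lagrangian space of vectors with bounded forward orbit. Define $E^u$ similarly for negative time. We say that $\Lambda$ is \emph{in general position} if all its chords are transverse, and $TD_-\cap E^s=0$ and $TD_+\cap E^u=0$ wherever these spaces are defined.

\begin{theorem}\label{t:hyp}
If $\Omega(M)$ is hyperbolic and $\Lambda$ (or $\gamma_0$) is in general position, then \emph{(T$_\infty$)} holds. Moreover, $M'$ can be chosen in Theorem~\ref{t:main} so that $\Omega(M')$ is hyperbolic.
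\end{theorem}

\begin{theorem}\label{t:exist}\leavevmode
\begin{enumerate}
\item Every compact connected contact $3$-manifold with non-empty convex boundary has, after a deformation of the boundary through convex surfaces, an adapted form whose trapped set is hyperbolic and is a suspension of a subshift of finite type. The same holds in dimension $2n+1$ for manifolds obtained from a contact handlebody by attaching disjoint $(n+1)$-handles.
\item If $n=1$ and $\Omega(M)$ is hyperbolic, every attaching arc is put in general position by an arbitrarily $C^\infty$-small perturbation of $(S,\gamma_0)$.
\end{enumerate}
\end{theorem}

In dimension three one can thus attach any finite sequence of bypasses and keep control of all periodic orbits at each step.

\subsection{A hypothesis is needed}
One might hope that, for $K=\infty$, transversality of all chords is enough, at least for generic $\alpha$. This is false, even if $\alpha'$ may differ slightly from $\alpha$ on $M$. Let $n=1$, let $\alpha_0$ be adapted and let $\gamma_0$ be an attaching arc. Let $\mathcal A$ be the space of contact forms for $\xi$ that equal $\alpha_0$ on a fixed, sufficiently thin collar of $S$.

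\begin{theorem}\label{t:counter}
There are $\epsilon>0$, a $C^\infty$-open set $\mathcal V$ of contact forms on $M$ that meets $\mathcal A$, and a residual set $\mathcal R\subset\mathcal V\cap\mathcal A$ with the following property. For $\alpha\in\mathcal R$, all chords of $\gamma_0$ are transverse, but no adapted $(M',\alpha')$ with $M\subset M'$ and $\alpha'|_M\in\mathcal V$ satisfies both of the following:
\begin{enumerate}
\item[(a)] every chord of $\alpha$ is $\epsilon$-close to a passage of a periodic orbit of $\alpha'$ that spends a time at most $1$ outside this passage;
\item[(b)] every passage of a periodic orbit of $\alpha'$ is $\epsilon$-close to a chord of $\alpha$.
\end{enumerate}
\end{theorem}

Here the form may vary in $\mathcal V$ along the path that defines closeness. The proof also works if closeness means uniform closeness of the trajectories, as in \cite{Va}. Both (a) and (b) follow from the conclusion of Theorem~\ref{t:main} with $K=\infty$. We do not know whether the forms satisfying (T$_\infty$) are $C^\infty$-dense.

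\subsection{The Conley--Zehnder index}
Orient the two hemispheres of each sphere so that they induce the same orientation on the equator. Positive frames of $TD_\pm$ give symplectic frames of $\xi$ in which $TD_\pm=\R^n\times0$. Along each chord $a$, choose a trivialisation of $\xi$ extending the frames at its ends. The path $d\phi^t(TD_-)$ starts at $\R^n\times0$ and ends transverse to it. Close it up by a path that is transverse to $\R^n\times0$ except at its last point, and that ends with graphs of positive definite matrices. Let $\tilde\mu(a)$ be the Maslov index of the resulting loop.

\begin{theorem}\label{t:cz}
In the concatenated trivialisation, the Conley--Zehnder index of $\gamma_{\mathbf a}$ is $\sum_j\tilde\mu(a_j)$.
\end{theorem}

For $n=1$ and bounded period, this formula is due to Vaugon \cite{Va}.

\section{Contact geometry}\label{s:contact}

\subsection{Convex hypersurfaces and handles}
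Near $\Gamma$ there is a flow box in which $\alpha=dt+\lambda$. By (A1) and the Morse lemma with parameters, $M=\{(t-h)^2\le m\}$ there, where $h$ and $m$ are functions on the space of orbits. We call $\{m\ge0\}$ the \emph{shadow} and $h$ the \emph{section}. Condition (A2) says that the Liouville field of $\lambda+dh$ points out of the shadow. It involves only the values of $h$ on the boundary of the shadow, and it is convex in $h$.

\begin{lemma}\label{l:convex}
If $\alpha$ is adapted, then $S$ is convex with dividing set $\Gamma$. Conversely, \emph{(A2)} holds if there is an outward contact field $v$ with $\alpha(v)=0$ and $R(\alpha(v))>0$ on a hypersurface $W\supset\Gamma$.
\end{lemma}

\begin{proof}
We may take $h=0$. Let $Y$ be the Liouville field of $\lambda$. Let $\chi$ be odd and non-decreasing, with $\chi'(0)>0$, and locally constant outside a small interval. The contact field $\chi(t)\partial_t+\chi'(t)Y$ points outward, and it extends over the rest of $S_\pm$ as a constant multiple of $\pm R$. For the converse, $v$ equals $R(\alpha(v))$ times the Liouville field along $W$.
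\end{proof}

Following Giroux \cite{Gi} and Sackel \cite{Sa}, a \emph{contact $(n+1)$-handle attachment} is a cobordism with a gradient-like contact field $v$, transverse to the boundary, whose only zero is hyperbolic of index $n+1$. The stable manifold meets the lower boundary in a sphere. This sphere crosses the dividing set transversally along a Legendrian equator, and $\alpha/\alpha(v)$ is closed on both hemispheres. We call any sphere with these properties an \emph{attaching sphere}. As usual, the hypersurface, the transverse contact field and the attaching sphere may be deformed before the attachment. Equivalently, the handle is attached along two Lagrangian discs with a common cylindrical end \cite{HH}.

\subsection{Enlargements}
Extend the Reeb flow beyond $S_\pm$, and extend the flow box beyond $\Gamma$ by the Liouville flow. We may then enlarge the shadow, change the section subject to (A2), and push $S_+$ forward and $S_-$ backward along $R$. We call the resulting domains \emph{enlargements} of $M$. They are joined to $M$ through adapted domains, so through convex hypersurfaces, and they have the same trapped set.

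Suppose that the projection of a Legendrian sphere to the space of orbits touches the boundary of the shadow along the equator, and that $(t-h)^2$ and $m$ both vanish there to exactly second order on the sphere. After multiplying $m$ by a positive function, the sphere lies in the boundary near its equator. If its hemispheres project to embedded discs and lie respectively above and below $M$, we can push $S_\pm$ so that the boundary contains all of it.

\begin{lemma}\label{l:realise}
Consider disjoint spheres in $S$, each made of two discs $D_\pm$ that are Lagrangian for $d\alpha$ and have the same cylindrical projection near $\Gamma$. In some enlargement, they are isotopic through attaching spheres to a Legendrian attaching link.
\end{lemma}

\begin{proof}
Take $h=0$. Let $s$ be the Liouville coordinate and let $\theta$ be the time along the Reeb flow of $\Gamma$, measured from the equator. On the region swept out from the equator, $\alpha=dt+e^sd\theta$.

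Enlarge the shadow to $\{s\le s_1\}$. Replace the end $\{\theta=0\}$ of $D_\pm$ by a curve that moves to a small value $\theta=\mp\theta_\pm$, runs out almost to $s=s_1$, and then follows the boundary back to $\theta=0$. Let the two curves form a smooth curve touching the boundary quadratically at $\theta=0$. Take the Legendrian lifts with $t=0$ at this point. They reach heights close to $\pm\theta_\pm e^{s_1}$, so for large $s_1$ they lie above and below $M$. If $n=1$, adjust $\theta_\pm$ at one of the two ends so that the lifts close up. The previous paragraph now applies.
\end{proof}

\subsection{Bypasses}
\begin{lemma}\label{l:bypass}
Let $n=1$. The bypass attachment along $\gamma_0$ is a $2$-handle attachment along a Legendrian attaching circle $\Lambda$ in an adapted manifold $M_0\supset M$. The manifolds $M$ and $M_0$ have the same trapped orbits and half-orbits, and $\Lambda$ agrees with $\gamma_0$ near the endpoints of all chords and of all trapped half-orbits.
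\end{lemma}

\begin{proof}
Use coordinates $(t,s,\theta)$ as above and enlarge the shadow slightly near the ends of $\gamma_0$. Cut $\gamma_0$ near its ends, at small heights $t=\sigma$ on $D_+$ and $t=-\sigma$ on $D_-$. Continue it by the Legendrian rays on which $t$ and $\theta$ are constant, rounding the corners outside $M$.

Attach a thin Weinstein $1$-handle to the shadow, with one foot at distance about $\sigma$ after the first ray and the other about $\sigma$ before the second, in the direction of $\theta$. Join the rays by an arc that runs along the boundary and the side of the handle, touching the boundary only at its midpoint. Adjust the positions of the feet so that $\int\lambda=\sigma$ on each half of this arc. Then its Legendrian lift closes up, with $t>0$ on the first half and $t<0$ on the second. We obtain a Legendrian circle $\Lambda$ in the boundary of an adapted manifold $M_0$, which is $M$ with a contact $1$-handle attached. The added part has an embedded projection in a flow box, so it creates no chord.

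The circle $\Lambda$ is Legendrian isotopic to the union of $\gamma_0$ and the core of the $1$-handle, and it meets the dividing set twice. Attaching a $2$-handle along it is the handle description of the bypass \cite{Oz,BS}.
\end{proof}

The case of arcs in Theorems~\ref{t:main} and~\ref{t:hyp} thus follows from the case of links.

\begin{remark}\label{r:C1}
In \cite{Va} the form is adapted except in a chart around $\gamma_0=\{y=z=0\}$, where $M=\{y\le0\}$ and $\alpha=\sin x\,dy+\cos x\,dz$. There $R^2y=0$. Replace $y$ by $y+\kappa z^2$ near $\Gamma$, with $\kappa>0$ small, cutting off where $\alpha$ is already adapted. This is a $C^\infty$-small isotopy of the boundary. It keeps $\gamma_0$ and its chords, and makes $\alpha$ adapted everywhere.
\end{remark}

\section{Applications to hyperbolic trapped sets}\label{s:hyp}

Assume that $\Omega(M)$ is hyperbolic. It is locally maximal, so the forward trapped points form its stable set, on which $E^s$ is continuous and exponentially contracted \cite{KH}.

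\begin{proposition}\label{p:Tinf}
General position implies \emph{(T$_\infty$)}.
\end{proposition}

\begin{proof}
There is a constant $C$ such that every orbit $\zeta(t)\in\xi$ of the linearised flow over a trajectory $[0,T]\to M$ satisfies
\[|\zeta(t)|\le C\big(|\zeta(0)|+|\zeta(T)|\big).\]
Otherwise, normalising at the time of the maximum and passing to a limit would give a bounded non-zero orbit over $\Omega(M)$.

Now take a degenerate chord at infinity and project its vectors to $\xi$ along $R$. By the inequality, the limit of $\zeta_k$ has a bounded forward orbit, so it lies in $TD_-\cap E^s=0$. Similarly the limit of $d\psi\,\zeta_k$ vanishes, which is a contradiction.
\end{proof}

The second assertion of Theorem~\ref{t:hyp} is proved in Section~\ref{ss:orbits}. The next lemma is classical, and we recall the argument.

\begin{lemma}\label{l:lip}
If $n=1$, the line field $E^s$ is Lipschitz.
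\end{lemma}

\begin{proof}
Let $\mu(x)$ be the norm of $d\phi^T$ on $E^s(x)$. In frames adapted to $E^s$, the flow on $\xi$ is triangular with determinant $1$. Summing a geometric series gives $\|d\phi^T(x)\|\le C/\mu(x)$, with $C$ independent of $T$. The inverse map acts on lines with derivative $\mu^2$ at $E^s$. Let $\vartheta(x,x')$ be the distance between $E^s(x)$ and $E^s(x')$. For $x'$ close to $x$,
\[\vartheta(x,x')\le2\mu^2\vartheta(\phi^Tx,\phi^Tx')+C_Td(x,x'),\qquad d(\phi^Tx,\phi^Tx')\le\frac{2C}{\mu}\,d(x,x').\]
Fix $T$ so large that $4C\mu$ and $2\mu^2$ are at most $1/2$. For $r>0$ the finite number $\Theta=\sup\vartheta/(d+r)$ satisfies $\Theta\le\max(C',\Theta/2+C_T)$, with $C'$ independent of $r$. Let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
(1) In dimension three, a partial open book presents the manifold as a contact handlebody with $2$-handles attached along disjoint curves, each meeting the dividing set twice \cite{HKM,BS}. So it suffices to treat the second case.

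A contact handlebody is a domain $\{t^2\le m\}$ in the product of $\R$ with a Liouville domain. The form $dt+\lambda$ is adapted and traps no half-orbit. Perturb the attaching discs so that their projections are transverse away from the common ends, and apply Lemma~\ref{l:realise}. There are then finitely many chords, all transverse. By Theorems~\ref{t:main} and~\ref{t:hyp}, $\Omega(M')$ is hyperbolic and is coded bijectively by the bi-infinite words. On a cross-section the coding is a continuous bijection from a compact set, so it is a conjugacy.

(2) The set $\mathcal K\subset S_-$ of forward trapped points is compact. It has measure zero, because its forward orbit is injectively embedded in a manifold of finite volume. Take coordinates $(q,p)$ on $S_-$ in which $D_-=\{p=0\}$, and project $E^s$ to $S_-$ along $R$. The map sending a point of $\mathcal K$ to the coefficients of the line $p=b_0+b_1q$ tangent to $E^s$ at this point is locally Lipschitz, by Lemma~\ref{l:lip}. Its image has measure zero. So almost every such line is transverse to $E^s$ along $\mathcal K$.

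Replace $D_-$ by such a line, cut off near $\Gamma$ with zero total area, and slide $S_-$ along $R$ so that it contains the Legendrian lift. Treat $D_+$ in the same way. The two conditions obtained are open, and by Sard's theorem a further small translation makes all chords transverse.
\end{proof}

\section{A counterexample}\label{s:counter}

We prove Theorem~\ref{t:counter}. The idea is that, near a persistent tangency, the existence of a chord depends very sensitively on its itinerary, and no smooth return map can reproduce this dependence.

\subsection{A horseshoe with a fold}
Let $I=[-0.05,1.05]$ and $J=[0.52,0.56]$, and put $u_*=0.46$, $s_0=0.02$, $f_0(u)=2u/5$ and $f_1(u)=1-2u/5$. We first find a form in $\mathcal A$ and a transverse section with coordinates $(u,w)$ such that the following hold.
\begin{itemize}
\item The return map has the branches $0$, $1$ and $*$ given, for $u,w\in I$ and $|s|\le s_0$, by
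\[(f_i(u),w)\mapsto(u,f_i(w)),\qquad(u_*+s,w)\mapsto(w+10^4s^2,\ u_*-s).\]
\item The window $E=I\times J$ comes directly from $S_-$, and the trace of $D_-$ in it is close to the horizontal midline.
\item The window $O=J\times I$ flows directly to $S_+$, and the trace of $D_+$ in it is close to the vertical midline.
\end{itemize}

Choose a positively transverse knot $k$, and a disjoint positively transverse arc $k'$ from $D_-$ to $D_+$ that follows $R$ near its ends. Rescale $\alpha_0$ so that $k'$ is a chord and the return map near $k$ is the identity. Take a generic Legendrian arc meeting $k$ and $k'$ once each, and a thin strip around it on which the form is $-p\,dq$. Use the coordinates $(q,p/\eta)$ with $\eta\to0$. In the limit the strip is infinitely tall, the return map is the identity in a vertical band around $k$, and the traces of $D_\pm$ near $k'$ are vertical.

For a compactly supported time-dependent Hamiltonian $H$, subtract $\eta H(t,q,p/\eta)\,dt$ from the form in a flow box just before the strip. For small $\eta$ the result is a contact form, and Gray's theorem brings it back to $\mathcal A$. So we may compose the transit with any compactly supported Hamiltonian diffeomorphism. Such a map can be prescribed on finitely many disjoint discs, as any area-preserving embedding. This gives the three branches and the two windows.

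Let $\mathcal V$ be a small neighbourhood of the form obtained. We recall standard facts about the horseshoe formed by the branches $0$ and $1$, which hold uniformly on $\mathcal V$ \cite{PT}. The orbit segments in $I^2$ that follow a binary word $\sigma$ are parametrised by their initial coordinate $w$ and final coordinate $u$. Write $A_\sigma(w,u)$ for the initial value of $u$ and $B_\sigma(w,u)$ for the final value of $w$. The derivatives $\partial_uA_\sigma$ and $\partial_wB_\sigma$ have size between $c3^{-|\sigma|}$ and $C2^{-|\sigma|}$, and are positive if $\sigma$ contains an even number of $1$'s. The initial points fill a vertical strip $V_\sigma$. As $\sigma$ grows, $A_\sigma$ and $B_\sigma$ converge in $C^2$ to the graphs of the stable and unstable leaves. These leaves have bounded curvature. Two stable leaves whose itineraries differ within the first $k$ letters are at least $c3^{-k}$ apart.

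A passage has \emph{itinerary} $\sigma*\rho$ if it enters through $E$, follows $\sigma$, the fold and $\rho$, and exits through $O$. Let $(u',w')$ be the image of $(u_*+s,B_\sigma(w,u_*+s))$ by the fold, and put
\[\Xi_{\sigma,\rho}(w,u,s)=u'-A_\rho(w',u),\qquad w,u\in J,\quad|s|\le s_0.\]
The passages with itinerary $\sigma*\rho$ are the zeros of this function. It is positive at $s=\pm s_0$, and $\partial_w\Xi_{\sigma,\rho}\ge c3^{-|\sigma|}$ if $\sigma$ has an even number of $1$'s.

All intermediate points of such a passage are interior to the domains of their branches. So the itinerary is constant along a path of passages, as long as the entry and exit points stay inside the windows. Fix closed rectangles $E_0$ and $O_0$ in the interiors of $E$ and $O$, slightly smaller than them. For small $\epsilon$ and $\mathcal V$, a passage $\epsilon$-close to a chord with a given itinerary has the same itinerary and goes through $E_0$ and $O_0$. Conversely, if a passage with a given itinerary goes near $E_0$ and $O_0$, any chord $\epsilon$-close to it has that itinerary. This is the only property of closeness that we use.

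\subsection{A generic property}
\begin{lemma}\label{l:generic}
For every binary word $\sigma_0$, an open dense set of forms in $\mathcal V\cap\mathcal A$ has the following property. There are a word $\sigma$ that begins with $\sigma_0$ and has an even number of $1$'s, and words $\rho_1,\rho_2$ with the same first $2|\sigma|$ letters, such that the image of $D_-$ along $\sigma*$ crosses $V_{\rho_1}$ completely and misses $V_{\rho_2}$.
\end{lemma}

\begin{proof}
The property is open. In the model, the fold maps the unstable leaves to parabolas, and along the line of tangencies both laminations cut out the same Cantor set, of thickness $2$. Two Cantor sets intersect if the product of their thicknesses exceeds $1$ and neither lies in a gap of the other, and thickness varies continuously with the map in the $C^2$ topology \cite{Ne}, \cite[Chapter 4]{PT}. So for every form in $\mathcal V$, the image of some unstable leaf is tangent to a stable leaf.

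Let $\sigma$ consist of $\sigma_0$, one letter that fixes the parity, and a long final segment of the itinerary of this unstable leaf. The image of $D_-$ along $\sigma*$ is then almost tangent to the stable leaf. Leaves that are accumulated by other leaves from both sides are dense. Compose the fold with a small translation in $u$, so that the image of $D_-$ touches such a leaf $\ell$ and lies to its right. As above, this is a small perturbation in $\mathcal A$, and it affects no other branch. Now take strips $V_{\rho_1}$ and $V_{\rho_2}$ very near $\ell$, strictly to its right and to its left.
\end{proof}

For such a form and any word $\omega$, the itinerary $\sigma*\rho_1\omega$ is that of a chord, while $\sigma*\rho_2\omega$ is not. Transversality of all chords is also a residual condition, since distinct chords are disjoint arcs that can be perturbed independently. Let $\mathcal R$ be the set of forms satisfying all these conditions.

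\subsection{Proof of Theorem~\ref{t:counter}}
Suppose that $\alpha\in\mathcal R$ and that $(M',\alpha')$ satisfies (a) and (b). From now on, leaves and functions $\Xi$ refer to $\alpha'$. The orbits given by (a) return from $O_0$ to $E_0$ in a time bounded by a constant $T_0$. Call any trajectory of $\alpha'$ from $O_0$ to $E_0$ of length at most $T_0$ a \emph{connection}. For an unstable leaf $\ell^+$ and a stable leaf $\ell^-$, let $m(\ell^+,\ell^-)$ be the least $w$-coordinate of the end of a connection from $\ell^+$ to $\ell^-$. A connection is \emph{transverse} if its Poincar\'e map takes $\ell^+$ to a curve transverse to $\ell^-$.

\begin{lemma}\label{l:compare}
The number $m(\ell_1^+,\ell^-)$ is always finite. If a transverse connection from another leaf $\ell_2^+$ ends on $\ell^-$ at height $w_0$, then $m(\ell_1^+,\ell^-)\le w_0$.
\end{lemma}

\begin{proof}
Let $\sigma_0$ be the first $k$ letters of the itinerary of $\ell^-$, and let $\omega_i$ be the last $k$ letters of that of $\ell_i^+$. Take $\sigma,\rho_1,\rho_2$ from Lemma~\ref{l:generic} for $\alpha$, and write $\Xi_i=\Xi_{\sigma,\rho_i\omega_i}$. By (a), there is a periodic orbit given by a zero $(w_k,u_k,s_k)$ of $\Xi_1$ and a connection. Along a subsequence, these connections converge to a connection from $\ell_1^+$ to $\ell^-$. So $\lim w_k\ge m(\ell_1^+,\ell^-)$, and this number is finite.

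Suppose that $w_0<m(\ell_1^+,\ell^-)$. Since $\rho_1$ and $\rho_2$ share $2|\sigma|$ letters, we have, for $w$ near $w_0$, all $u$ and large $k$,
\begin{equation}\label{e:neg}
\Xi_2(w,u,s_k)\le\Xi_1(w_k,u_k,s_k)+C4^{-|\sigma|}-c3^{-|\sigma|}(w_k-w)<0 .
\end{equation}
For each $s$, the parameters $(w,u)$ define an entry point in $E$ and an exit point in $O$ for the itinerary $\sigma*\rho_2\omega_2$. As $k\to\infty$ this pair converges in $C^1$, uniformly in $s$, to a parametrisation of $\ell^-\times\ell_2^+$. By transversality, there is a unique nearby $(w(s),u(s))$ for which the Poincar\'e map of the given connection sends the exit point to the entry point, and it is continuous in $s$.

The function $\Xi_2(w(s),u(s),s)$ is negative at $s_k$ by \eqref{e:neg} and positive at $s_0$, so it vanishes. We get a periodic orbit with a passage of itinerary $\sigma*\rho_2\omega_2$. No chord of $\alpha$ has this itinerary, which contradicts (b).
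\end{proof}

A trajectory of length $T_0$ meets $O$ at most $N$ times, for some $N$. Fix distinct unstable leaves $\ell_0^+,\dots,\ell_N^+$. By compactness, the ends of the connections from these leaves lie on finitely many smooth arcs, which are images of pieces of the leaves by Poincar\'e maps.

Cut these arcs into $O(3^{k/2})$ pieces of length $c'3^{-k/2}$, with $c'$ small. A piece that is tangent to a stable leaf stays within $Cc'^23^{-k}$ of it, so all the leaves that it meets have the same first $k$ letters. As $3^{k/2}=o(2^k)$, some stable leaf $\ell^-$ is transverse to all the arcs.

By Lemma~\ref{l:compare}, the numbers $m(\ell_i^+,\ell^-)$ are then all equal. So one point of $\ell^-$ is reached within time $T_0$ from $N+1$ distinct points of $O$, which is impossible. \qed

\section{Proof of the attachment theorem}\label{s:proof}

\subsection{Reeb dynamics in the handles}
Put $c=\cosh2\pi$. For $\eta>0$, let $P_\eta(q,p)=(q',p')$ be the linear map of $\R^{2n}$ defined by
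\begin{equation}\label{e:P}
p=\eta(q'-cq),\qquad p'=\eta(cq'-q).
\end{equation}
The following theorem is proved in Section~\ref{s:handle}.

\begin{theorem}\label{t:handle}
Let $\Lambda$ be a Legendrian attaching link and $\epsilon>0$. There is an enlargement $M_1$ of $M$, and for each component of $\Lambda$ there are an entry chart $(q^-,p^-)$ and an exit chart $(q^+,p^+)$ on $\partial M_1$, defined for $|q|\le1$ and small $|p|$. For every small $\delta$, and then every small $\eta$, there is an adapted $M'\supset M_1$, obtained from $M$ by attaching handles along $\Lambda$, such that the following hold, the charts being restricted to $|p|<\delta$.
\begin{itemize}
\item[(H1)] The discs $\{p^\pm=0,\ |q^\pm|\le1/4\}$ are obtained by flowing compact parts of the interior of $D_\pm$ for a time less than $\epsilon/4$. These parts contain the endpoints of all chords. Half-orbits trapped in $M_1$ meet the charts only where $|q|<1/4$.
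\item[(H2)] A passage of $M_1$ with both ends in the charts is of one of two kinds. It is \emph{inner} if $|q^\pm|<1/4$. It is \emph{outer} if both ends belong to the same component, $q^+=q^-$, $|q^\pm|>1/2$, and $p^+-p^-$ is a non-negative multiple of $q^\pm$.
\item[(H3)] No orbit stays in $M'\setminus M_1$ for an infinite time. An orbit that leaves $M_1$ and comes back leaves through an exit chart and returns through the entry chart of the same component. Its point of return is the first iterate of its exit point under $P_\eta$ with $|q|\le1$.
\item[(H4)] For $|q|,|q'|\le1/4$, the trajectory from $(q,p)$ to $(q',p')$ given by \eqref{e:P} exists in $M'$ and is shorter than $\epsilon/2$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{l:inner}
Consider an orbit in $\Omega(M')$ that is not contained in $M_1$. All its finite passages through $M_1$ are inner, and each return is given by a single application of $P_\eta$.
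\end{lemma}

\begin{proof}
List the visits of the orbit to $M_1$ in order. Insert the intermediate iterates of $P_\eta$ in this list, and treat them as outer passages with $p^+=p^-$. For an outer term $j$, equation \eqref{e:P} gives
\[q^-_{j+1}+q^+_{j-1}-2cq_j=(p_j^+-p_j^-)/\eta ,\]
which is a non-negative multiple of $q_j$. Hence $|q^-_{j+1}|+|q^+_{j-1}|\ge2c|q_j|$. Suppose that outer terms exist, and let $r$ be the supremum of $|q_j|$ over them. It is finite by compactness and exceeds $1/2$, so it bounds all terms. Then $2r\ge2cr$, which is false.
\end{proof}

\subsection{Reeb dynamics in $M$}
An inner passage contains exactly one passage of $M$, whose length we denote by $T$. Let $B_\delta$ be the open ball of radius $\delta$ in $\R^n$. On pairs and sequences of vectors we use the supremum of the Euclidean norms.

\begin{lemma}\label{l:branch}
Assume \emph{(T$_K$)}. There is a constant $L$ such that, for small $\delta$, the inner passages with $T<K$ form a disjoint union of graphs
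\[(q^-,q^+)=Q_a(p^-,p^+),\qquad(p^-,p^+)\in B_\delta\times B_\delta,\]
one for each chord $a$ shorter than $K$. Each $Q_a$ is $L$-Lipschitz, and the passages on its graph are $\epsilon$-close to $a$.
\end{lemma}

\begin{proof}
Let $Z$ be the $2n$-manifold of these passages. For some $L$ and small $\delta$, every tangent vector to $Z$ satisfies
\begin{equation}\label{e:L}
|(\dot q^-,\dot q^+)|\le L\,|(\dot p^-,\dot p^+)| .
\end{equation}
Otherwise there are passages with $p^\pm\to0$ and unit tangent vectors with $\dot p^\pm\to0$. A subsequence gives a non-transverse chord of length at most $K$, or a degenerate chord at infinity. So the projection $Z\to B_\delta\times B_\delta$ is a local diffeomorphism.

We show that it lifts paths. By \eqref{e:L}, the endpoints of the passages along a partial lift move a finite distance, so they converge. The Reeb flow preserves $\alpha$, which gives
\[dT=\psi^*\alpha-\alpha .\]
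Therefore $T$ also has finite variation along the lift. The limit is thus a passage of finite length, and it is inner by (H2). If $K$ is finite, no inner passage has length $K$ when $\delta$ is small, since no chord has this length. So the limit belongs to $Z$.

The projection is therefore a covering of a convex set. Each sheet contains exactly one point with $p^\pm=0$, and these points are the chords. The Lipschitz bound and the closeness follow from \eqref{e:L} and the formula for $dT$.
\end{proof}

\subsection{Reeb orbits after the attachment}\label{ss:orbits}
\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $L$ and $\delta$ as in Lemma~\ref{l:branch}, and choose $\eta$ so small that $2c\eta L<1/4$ and $2c\eta<\delta$. By Lemmas~\ref{l:inner} and~\ref{l:branch}, each orbit considered in (2) determines a bi-infinite word $(a_j)$. By (H3) and (H4), the orbits with a given word are the solutions, with $|q_j^\pm|\le1/4$, of
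\begin{equation}\label{e:fix}
(q_j^-,q_j^+)=Q_{a_j}\big(\eta(cq_j^--q_{j-1}^+),\ \eta(q_{j+1}^--cq_j^+)\big),\qquad j\in\mathbb Z.
\end{equation}
The right-hand side maps this complete space of sequences into itself, and its Lipschitz constant is at most $2c\eta L<1$. So there is exactly one solution. This proves (2), the estimates coming from Lemma~\ref{l:branch}, (H1) and (H4).

By uniqueness, an orbit is periodic exactly when its word is periodic. By the same Lipschitz bound, the linearisation of \eqref{e:fix} has no non-zero bounded solution. So the return map of $\gamma_{\mathbf a}$ has no eigenvalue of modulus one. This proves (3).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:hyp}]
By general position and the continuity of $E^s$, we may increase $L$ and decrease $\delta$ so that $|\dot q|\le L|\dot p|$ for all vectors of $E^s$ at forward trapped points of the entry charts. We arrange the same for $E^u$ in the exit charts.

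Consider a bounded orbit of the linearised flow on $\xi$ over an orbit in $\Omega(M')$. If the latter lies in $M$, the former vanishes. Otherwise, record the components $(\dot q,\dot p)$ at all the crossings of $\partial M_1$. By Lemma~\ref{l:inner} and \eqref{e:P}, $\sup|\dot p|\le2c\eta\sup|\dot q|$. By \eqref{e:L} on finite passages, and by the previous paragraph on infinite ones, $\sup|\dot q|\le L\sup|\dot p|$. So the orbit vanishes in this case too.

We apply a theorem of Sacker and Sell \cite{SS}. A linear flow over a compact base that has no non-zero bounded orbit is hyperbolic over each minimal set, and it is hyperbolic over the whole base if the stable dimension is the same for all minimal sets. Here the stable and unstable spaces are isotropic, so both have dimension $n$.
\end{proof}

\section{Hyperbolic handles}\label{s:handle}

We prove Theorem~\ref{t:handle}. The construction is local near each sphere, so we assume that $\Lambda$ is connected. Put $\lambda_0=\frac12(q\,dp-p\,dq)$. Its Liouville field is $Y_0=\frac12(q\partial_q+p\partial_p)$, and $v_0=t\partial_t+Y_0$ is a contact field for $dt+\lambda_0$.

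\subsection{The enlargement $M_1$}
\subsubsection{A normal form}
Identify a neighbourhood of $\Lambda$ with one of the zero section in $J^1\Lambda$, preserving the contact forms. Along $\Lambda$ we have $df=B\,dt+X\cdot dp$, where $B=Rf$ and $X$ is a vector field on $\Lambda$. Condition (A2) says that $XB>0$ on the equator.

Near the equator, choose coordinates $(e,u)\in S^{n-1}\times\R$ on $\Lambda$ with $Xe=0$, $X(u^2)=B$ and $u>0$ on $D_+$. With dual coordinates $(e^*,w)$, we have $\alpha=dt-w\,du-e^*de$. After solving for $w$, we may take
\[f=w+2ut+O(t^2+|e^*|^2),\]
where the last term is independent of $w$ and $f_{tt}>0$.

On the \emph{slice} $\{e^*=0\}$, the last term is $t^2f_1(e,u,t)$ with $f_1>0$. Choose a constant $0<c_0<\min f_1$ and subtract $\chi t^2(f_1-c_0)$ from $f$. Here $\chi$ is a cut-off function equal to $1$ near the equator, whose support in $t$ is very small and for which $t\chi_t$ and $t^2\chi_{tt}$ are small. This enlarges $M$, keeps $\Lambda$ in the boundary and keeps $f_{tt}$ and $f_{tu}$ positive, so $\alpha$ stays adapted. We may thus assume that, on the slice and near the equator,
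\[f=w+2ut+c_0t^2,\qquad h=-u/c_0 .\]

\subsubsection{Two Legendrian discs}
Fix a small $w_1>0$. Let $\beta_+$ be a small curve in the quadrant $u,w\ge0$ that arrives along the $u$-axis with $u$ decreasing, turns upward, and ends at $(0,w_1)$. For $w\ge w_1/2$, let it be a graph $u=g(w)$, where $g$ is non-increasing and vanishes exactly for $w\ge3w_1/4$. Let $\beta_-$ be its mirror image in the $w$-axis.

Replace the collar of $D_\pm$ by $S^{n-1}\times\beta_\pm$ in the slice, and take the Legendrian lift $\widehat D_\pm$ with $t=0$ at $w=w_1$. Since $dt=w\,du$, we have $\pm t\ge0$ and $f>0$ on this collar. The rest of $\widehat D_\pm$ is $D_\pm$, pushed out of $M$ by the flow for a small time. So $\widehat D_+$ lies above $M$ and $\widehat D_-$ below it, and they coincide near their boundary.

Parametrise both discs by $|q|\le1$, so that $q=(w/w_1)e$ for $|q|\ge1/2$. Choose the parametrisation so that $\{|q|\ge1/4\}$ is a collar in the flow box near the equator containing the modified part.

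For $|q|\ge1/2$, put $z=t-uw$ and write $\alpha=dz-p\,dq$, where $p\,dq=-u\,dw+e^*de$. Then $\widehat D_\pm$ is the $1$-jet of $\pm k$, where $k=\int_w^{w_1}g$. Set
\[p^\pm=p\mp\nabla k,\qquad t^\pm=z\mp k-\tfrac12\,q\cdot p^\pm .\]
Then $\alpha=dt^\pm+\lambda_0$ in the coordinates $(t^\pm,q,p^\pm)$. By the relative Legendrian neighbourhood theorem, these coordinates extend along all of $\widehat D_\pm$. As $-\nabla k$ is a non-negative multiple of $q$, we have on the overlap
\begin{equation}\label{e:kick}
p^+-p^-=-2\nabla k\in\R_{\ge0}\,q,\qquad t^--t^+=2k-q\cdot\nabla k\ge0 .
\end{equation}

\subsubsection{The boundary}
Enlarge the shadow slightly, so that its boundary is $C^1$-close to the old one and equals $\{w=w_1\}$ near $u=e^*=0$. On this flat part, (A2) reads $\partial_uh<w_1$. It is satisfied by the old section, and also by the section $uw/2$, whose graph is $\{t^\pm=0\}$. Both vanish at $u=e^*=0$. Interpolate between them with a logarithmic cut-off in $u$ and then a cut-off in $e^*$. We get a section that satisfies (A2) and has graph $\{t^\pm=0\}$ near the boundary of $\widehat D_\pm$.

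Choose hypersurfaces $V_+$ above $M$ and $V_-$ below $M$, transverse to $R$, such that $V_\pm=\{t^\pm=0\}$ near $\widehat D_\pm$, and both equal the graph of the section near the boundary of the new shadow. By \eqref{e:kick}, we can keep $V_+$ above $V_-$. Extend $t^\pm$ as the flow time from $V_\pm$.

Let $s\le0$ be the Liouville coordinate near the common boundary of $V_\pm$; in the charts, $s=\log|q|^2$. Let $m_0(s)$ be non-increasing, equal to $-s$ near $0$ and to $1$ outside a thin collar. For small $\kappa$, let $M_1$ be the union of the region between $V_-$ and $V_+$ with the sets $\{0\le\pm t^\pm\le\kappa\sqrt{m_0}\}$. It is an enlargement of $M$. If $Y$ is the Liouville field of $V_\pm$, the contact field $t^\pm\partial_t+Y$ is transverse to $\partial M_1$. In the charts this field is $v_0$, and $M_1$ coincides near its boundary with
\[\T=\{t^2\le m(|q|)\},\qquad m=\kappa^2m_0 .\]

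The sphere $\Lambda_1=\partial\T\cap\{p=0\}$ is isotopic to $\Lambda$ through attaching spheres. Indeed, all the choices above, and the fields of Lemma~\ref{l:convex}, can be made so that the boundaries and the functions $\alpha(v)$ do not depend on $e$ on the slice. The product of $S^{n-1}$ with any curve in the boundary that crosses $\Gamma$ once then has a Legendrian equator, and $\alpha/\alpha(v)$ is closed on it. Away from the equator the spheres only move along $R$, and $\alpha(v)$ is locally constant on them. So an isotopy of curves gives the required isotopy.

Property (H1) holds by construction. The orbits through $\{|q|\ge1/4\}$ stay in the flow box, where the annulus $\{1/4\le|q|\le1/2\}$ of each disc projects away from the other disc. With \eqref{e:kick}, this gives (H2) for small $\delta$.

\subsection{The model}
In $\R^2\times\R^{2n}$, with coordinates $(x_0,y_0,x,y)$ and the standard radial Liouville form, consider the quadric
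\[\mathcal H=\{x_0^2+y_0^2+|x|^2-|y|^2=2\}.\]
Its Reeb flow rotates $(x_0,y_0)$ at unit speed and satisfies $\dot x=y$, $\dot y=x$. The page $\{y_0=0,\ x_0>0\}$ has coordinates $(q,p)=(x,y)$, and in the flow box $|t|<\pi$ around it the contact form is $dt+\lambda_0$. The return time to the page is $2\pi$, and the return map is
\begin{equation}\label{e:return}
(q,p)\mapsto(q\cosh2\pi+p\sinh2\pi,\ q\sinh2\pi+p\cosh2\pi).
\end{equation}
Let $F=\{t=0,\ q=0\}$, which is a Legendrian plane, and let $N=\{|y|\le1\}$. The group $O(n)$ acts on all these objects.

A function $G$ that is homogeneous of degree two defines a contact field on $\mathcal H$ with Hamiltonian $G$. It is the radial projection of the field $(\dot x,\dot y)=(-G_y,G_x)$, and similarly in $(x_0,y_0)$. Since $R|y|^2=2x\cdot y$ and $R^2|y|^2=2(|x|^2+|y|^2)$, the domain $N$ satisfies (A1). It satisfies (A2) by Lemma~\ref{l:convex}, applied to the field of $x\cdot y$.

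\begin{lemma}\label{l:field}
Let $\varrho=(x_0^2+y_0^2+|x|^2/16)^{1/2}$, and let $v$ be the contact field of
\[G=y_0\varrho+\tfrac12x_0y_0+x\cdot y .\]
It points out of $N$, and it is tangent to $F$, where it increases $|p|$. Its zeros in $N$ are a source at the origin of $F$ and a hyperbolic zero of index $n+1$. Every other orbit that stays in $N$ for all time goes from the first zero to the second.
\end{lemma}

\begin{proof}
Before projection, the equations are
\[\dot x_0=-\varrho-\frac{y_0^2}{\varrho}-\frac{x_0}2,\qquad\dot y_0=y_0\Big(\frac{x_0}\varrho+\frac12\Big),\qquad\dot x=-x,\qquad\dot y=y+\frac{y_0x}{16\varrho}.\]
Let $r$ be the norm of $(x_0,y_0,x)$. Then
\[r\dot r\le-x_0\varrho-x_0^2+\tfrac12\varrho^2\le\tfrac34\varrho^2\le\tfrac34r^2 .\]
On $\partial N$ we have $|x|\le\sqrt3$, so $\frac d{dt}\log|y|\ge1-\sqrt3/16>3/4$. Thus $|y|/r$ increases, and $v$ points outward. The statement about $F$ is immediate from the equations.

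The equations for $(x_0,y_0,x)$ do not involve $y$. Put $b=(y_0^2+|x|^2/16)^{1/2}$ and $\sigma=y_0^2/b^2\in[0,1]$. Where $b\ne0$, we compute
\[b\,\frac d{dt}\Big(\frac{x_0}b\Big)=-(1+\sigma)\varrho-\frac{3\sigma-1}2\,x_0\le-\frac\varrho2 .\]
So on the sphere of rays in $(x_0,y_0,x)$, all orbits other than the poles go from the pole $x_0>0$ to the pole $x_0<0$. After projection, the eigenvalues in the directions $y_0,x,y$ are $3,\frac12,\frac52$ at the first pole and $-1,-\frac32,\frac12$ at the second. Over each pole, $y$ is expanded linearly. The lemma follows.
\end{proof}

\begin{proposition}\label{p:model}
Let $\T=\{t^2\le m(|q|)\}\subset\mathcal H$, where $m$ is non-increasing and $m'<0$ where $m=0$. If $\T$ is a thin enough tube around $F$, there is an adapted domain $N'\subset\mathcal H$ that contains $N\cup\T$ and equals $\T$ outside a compact set. It is obtained from $\T$ by attaching a contact $(n+1)$-handle along $\partial\T\cap\{p=0\}$. The attachment does not change $\partial\T$ or $v_0$ where $|p|\ge3$.
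\end{proposition}

\begin{proof}
\emph{A wider tube.} In the flow box, $x\cdot y$ has the sign of $t-t_*$, where $\tanh2t_*=-2q\cdot p/(|q|^2+|p|^2)$. Let $t_1=\chi(|p|)t_*$, where $\chi\ge0$ equals $1$ near $1$ and is supported in $[1/2,3/2]$. Let $Y_1$ be the Liouville field of the hypersurface $\{t=t_1\}$. Along $F$ it equals $(\frac12+\chi/|p|^2)\,p\partial_p$.

Let $\tilde v$ be the contact field whose Hamiltonian is $G$ on $N$ and for $|p|\le3/2$, is $t$ for $|p|\ge2$ near $F$, and is a convex combination in between. These Hamiltonians vanish on $F$. So each field $Z$ among $\tilde v$, $v_0$ and $Y_1$ is tangent to $F$ and increases $|p|$ along $F\setminus\{0\}$.

Put $\nu=(t-t_1)^2+|q|^2$. Tangency to $F$ gives $Z\nu\ge-C_1\nu$ near $F\cap\{|p|\le3\}$. Near the origin, the eigenvalues give $Z\nu\ge c_1\nu$ with $c_1>0$. Hence, for $C$ large and then $r$ small, all three fields point out of
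\[\T'=\{\nu\le r^2e^{-C|p|^2}\}\qquad(|p|\le3).\]

Assume that $\T$ is contained in the interior of this tube for $|p|\le3$, and extend $m$ by rapidly decreasing negative values. On $2\le|p|\le3$, modify $\T'$ by interpolating monotonically in $|p|$ from $t^2\le r^2e^{-C|p|^2}-|q|^2$ to $t^2\le m$. Let $\T'=\T$ for $|p|\ge3$. The boundary of $\T'$ is transverse to $v_0$ and to $\tilde v$. It is adapted, with section $t_1$, because it is transverse to $Y_1$. The region between $\partial\T$ and $\partial\T'$ is a product along $v_0$.

\emph{The domain.} Let $N'$ be $N\cup\T'$ with its corner rounded, using a smoothed minimum of the two defining functions. The corner lies near $F\cap\{|p|=1\}$. There the derivatives of both functions along $R$ have the sign of $t-t_1$, and their second derivatives are positive. So $N'$ satisfies (A1), with section $t_1$ near the corner. The fields $Y_1$ and $\tilde v$ increase both functions there. So $N'$ satisfies (A2) and $\tilde v$ points out of it.

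By Lemma~\ref{l:field}, the field $\tilde v$ has a single zero in $N'\setminus\T'$, of index $n+1$. Every other orbit in this region meets a boundary in at least one time direction, and in each direction it meets a boundary or tends to the zero. So $\tilde v$ is gradient-like, and the region is a handle attachment.

\emph{The attaching sphere.} This sphere is $O(n)$-invariant. It is the rotation of a circle in the $3$-dimensional submanifold where $q$ and $p$ are multiples of a fixed vector. There $\partial\T'$ is a cylinder, and its dividing set consists of two lines exchanged by $(q,p)\mapsto(-q,-p)$. The circle is symmetric under this involution. It crosses each line once, transversally, because the invariant hypersurface $\{G=0\}$ is transverse to the stable manifold at the zero.

Conversely, the rotation of any such circle is an attaching sphere for an invariant contact field, since its parallels are isotropic orbits of $O(n)$. Any two such circles are isotopic through such circles: in the quotient, each half is an arc from the cone point to the boundary of a half-plane. Deform $\tilde v$ linearly to $v_0$, and then move $\partial\T'$ to $\partial\T$ along $v_0$. This joins the attaching sphere to $\partial\T\cap\{p=0\}$.
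\end{proof}

\subsection{Gluing}
Fix $\tau<\epsilon/4\pi$, and then take $\kappa$ much smaller than $\tau$ in the definition of $M_1$. For small $\rho>0$, identify the point $(t,q,p)$ of the model with the point
\[(\tau t,\ q/\rho,\ \tau\rho\,p)\]
in the charts of $M_1$. This identifies $\alpha$ with $\tau$ times the model form, and it preserves $v_0$. The tube $\T$ of $M_1$ becomes a tube to which Proposition~\ref{p:model} applies. The region $|p|\le3$ of the model becomes $|p|\le3\tau\rho$, which is less than $\delta$ for small $\rho$.

Let $M'$ be the union of $M_1$ and $N'\setminus\T$, glued along $\partial\T$. It is adapted, and it is obtained from $M_1$ by attaching a handle along $\Lambda_1$, hence from $M$ by attaching a handle along $\Lambda$.

In the charts of $M_1$, the map \eqref{e:return} becomes $P_\eta$ with $\eta=\tau\rho^2/\sinh2\pi$. An orbit meets $\T$ exactly when it crosses the page with $|q|\le1$ in these charts. A bounded half-orbit of $\mathcal H$ converges to the closed orbit $\{x=y=0\}$, which passes through $\T$. This proves (H3). The trajectories in (H4) stay at distance $O(\rho)$ from the closed orbit, so they lie in $N$, and their length is at most $2\pi\tau$. Theorem~\ref{t:handle} is proved. \qed

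\section{Conley--Zehnder index}\label{s:cz}

We prove Theorem~\ref{t:cz}. The coordinates $(q,p)$ give the chosen frames along $D_\pm$. In the handle we extend them by the coordinates $(x,y)$ of the model, transversally to $R$. We call $\{\dot p=0\}$, and $\{\dot y=0\}$ in the handle, the horizontal plane.

Let $\mathcal C$ be the compact convex set of Lagrangian planes $\dot p^-=B\dot q^-$ in an entry chart, with $B$ symmetric and $\|B\|\le2c\eta$. By \eqref{e:L} and $2c\eta L<1/4$, a passage maps each plane of $\mathcal C$ to a plane on which $|\dot q^+|\le L|\dot p^+|$. This plane is transverse to the horizontal one. In the handle,
\[\dot y(t)=\dot p\cosh t+\dot q\sinh t\]
in the coordinates of the model, where $|\dot q|\le L\eta\sinh(2\pi)\,|\dot p|<|\dot p|$. So the plane stays transverse to the horizontal one. By \eqref{e:P} it arrives with $|\dot q'|\ge|\dot q^+|$ and $\dot p'=\eta(c\dot q'-\dot q^+)$. It is therefore again in $\mathcal C$, and its matrix $B$ is positive definite.

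By Brouwer's theorem, the return map of $\gamma_{\mathbf a}$ fixes a plane of $\mathcal C$. This gives an invariant Lagrangian subbundle of $\xi$ along $\gamma_{\mathbf a}$. The Conley--Zehnder index of a hyperbolic orbit equals the Maslov index of any such subbundle. Indeed, we may pass to the double cover, which doubles both numbers. In a trivialisation in which the subbundle is constant, the linearised flow is then block triangular and has index zero.

At each entry point, insert into this loop the path of graphs of $sB$, with $s$ going from $1$ to $0$ and back. The loop splits into $k$ loops based at the horizontal plane. In the $j$-th loop, deform the initial plane to the horizontal one inside $\mathcal C$, and deform the passage to the chord $a_j$ along the graph of $Q_{a_j}$. The plane at the exit stays transverse to the horizontal one throughout. The remainder of the loop is transverse to it until the last point and ends with positive definite graphs. So the $j$-th loop has Maslov index $\tilde\mu(a_j)$, and the theorem follows. \qed

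\begin{thebibliography}{99}
\bibitem{AA} S. Aubry and G. Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Physica D 43 (1990).
\bibitem{Av} R. Avdek, \emph{Combinatorial Reeb dynamics on punctured contact $3$-manifolds}, Geom. Topol. 27 (2023); arXiv:2005.11428.
\bibitem{BS} J. Baldwin and S. Sivek, \emph{A contact invariant in sutured monopole homology}, Forum Math. Sigma 4 (2016); arXiv:1403.1930.
\bibitem{BEE} F. Bourgeois, T. Ekholm and Y. Eliashberg, \emph{Effect of Legendrian surgery}, Geom. Topol. 16 (2012).
\bibitem{CGHH} V. Colin, P. Ghiggini, K. Honda and M. Hutchings, \emph{Sutures and contact homology I}, Geom. Topol. 15 (2011).
\bibitem{Ek} T. Ekholm, \emph{Holomorphic curves for Legendrian surgery}, arXiv:1906.07228.
\bibitem{Gi} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991).
\bibitem{Ho} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).
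\bibitem{HH} K. Honda and Y. Huang, \emph{Bypass attachments in higher-dimensional contact topology}, arXiv:1803.09142.
\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent. Math. 176 (2009).
\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.
\bibitem{Ne} S. Newhouse, \emph{The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms}, Publ. Math. IH\'ES 50 (1979).
\bibitem{Oz} B. \"Ozba\u{g}c\i, \emph{Contact handle decompositions}, Topology Appl. 158 (2011).
\bibitem{PT} J. Palis and F. Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge University Press, 1993.
\bibitem{Sa} K. Sackel, \emph{Getting a handle on contact manifolds}, arXiv:1905.11965.
\bibitem{SS} R. Sacker and G. Sell, \emph{Existence of dichotomies and invariant splittings for linear differential systems I, II}, J. Differential Equations 15 (1974) and 22 (1976).
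\bibitem{Sm} S. Smale, \emph{Stability and isotopy in discrete dynamical systems}, in Dynamical systems (Salvador, 1971), Academic Press, 1973.
\bibitem{Va} A. Vaugon, \emph{Reeb periodic orbits after a bypass attachment}, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1212.6145.
\end{thebibliography}

\end{document}
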